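# A short proof of the Huo–Ni subset selection theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huo and Ni gave two conditions under which a given set of covariates is contained in the support of every minimizer of ℓ₀-penalized least squares. We derive both from one coordinatewise inequality, which also gives smaller thresholds. A Gershgorin-type bound on sparse eigenvalues removes the need for the separate and much longer argument originally used for the second condition. We also show that the second theorem is false without two hypotheses that its original proof uses tacitly.

## 1. The theorems

Let $\Phi\in\mathbb R^{n\times p}$ have columns $\phi_1,\dots,\phi_p$, let $y\in\mathbb R^n$, and let $\lambda_0\ge0$. Put
$$F(z)=\|y-\Phi z\|^2+\lambda_0\|z\|_0,$$
where $\|\cdot\|$ is the Euclidean norm and $\|z\|_0$ counts the nonzero entries of $z$. A set is *optimal* if it is the support of a global minimizer of $F$.

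Fix a set $\Omega$ of $k\ge1$ indices. Let $x$ minimize $\|y-\Phi x\|$ among vectors supported in $\Omega$, and write
$$\xi=\min_{i\in\Omega}|x_i|,\qquad b=\Phi^T(y-\Phi x).$$
The normal equations say that **$b_i=0$ for $i\in\Omega$**.

Let $c_r$ be the Euclidean norm of the $r$ entries of $b$ of largest magnitude, with $c_0=0$ and $c_r=\|b\|$ for $r>p$. Define the sparse eigenvalues
$$s_r=\min\{\|\Phi v\|^2:\ \|v\|=1,\ \|v\|_0\le r\}.$$
When $s_k>0$, define also
$$\eta=\max_{|I|\le k,\ j\notin I}\|\Phi_I^+\phi_j\|,\qquad
\theta_m=1-\frac{m\eta}{\sqrt k},\qquad a_m=s_k\theta_m^2,\qquad \rho_m=\frac{k+m}{k}.$$
Here $\Phi_I$ consists of the columns indexed by $I$, and $\Phi_I^+=(\Phi_I^T\Phi_I)^{-1}\Phi_I^T$. The empty set contributes $0$ to the maximum. The two families of thresholds are
$$Q_m=\frac{c_1+\sqrt{c_{k+m}^2+(k-m)\lambda_0s_{k+m}}}{s_{k+m}},\qquad
Q'_m=\frac{\rho_mc_1+\sqrt{\rho_m^2c_k^2+(k-m)\lambda_0a_m}}{a_m}.$$

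A threshold with zero denominator is read as $+\infty$. A threshold with negative radicand is read as $-\infty$, so that it drops out of suprema. Assigning it any other value would only weaken the theorems.

**Theorem 1** (Huo–Ni [1, Theorem 3.1]).

1. *If $\xi>\max_{0\le m<k}Q_m$, then no optimal set has fewer than $k$ elements.*
2. *If $\xi>\sup_{m\ge0}Q_m$, then every optimal set contains $\Omega$.*

**Theorem 2** (Huo–Ni [1, Theorem 3.2]). *Suppose that $s_k>0$. Let $S$ be an optimal set with $1\le|S|\le M$ and $\theta_{|S|}>0$. If $\xi>\max_{1\le m\le M}Q'_m$, then $\Omega\subseteq S$.*

In the notation of [1], $s_r=\sigma^2_{\min,r}$ and $\theta_m=\lambda(k;m)$. The three bounds on $\xi$ are exactly $q_1(k)$, $q(k)$ and $q'(k,M)$. In $Q'_m$ we have only multiplied the numerator and denominator by $\rho_m$.

The condition $s_k>0$ is needed to define $q'$. The conditions $\theta_{|S|}>0$ and $S\neq\emptyset$ are not printed in the statement in [1], but the proof there uses both. The first is used in squaring (18) to obtain (19), and the second in the last step of (20). Section 5 shows that the statement is false if either is omitted.

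## 2. Previous work and what is new

The only proofs of these theorems that I know are in [1, Appendices A.2 and A.3]. They adapt the method of Gribonval, Figueras i Ventura and Vandergheynst [2]. Each bounds $\|z-x\|_\infty$ for a minimizer $z$ and then applies the triangle inequality.

The proof of Theorem 2 is by far the longer. It sorts both $b$ and $z-x$, applies a rearrangement inequality, and introduces two truncated auxiliary vectors. It then estimates the linear and quadratic terms separately in terms of those vectors, and finally repeats the argument for Theorem 1.

Later papers give conditions for a candidate to be itself the global minimizer. Examples are Jiao, Jin and Lu [3], Carlsson, Gerosa and Olsson [4], and Zhou, Pan and Xiu [5]. Their conditions require the noise or the residual correlations to be small relative to the penalty. Theorems 1 and 2 have no such requirement, and they allow the optimal set to be strictly larger than $\Omega$.

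This note contributes the following.

- **One argument for both theorems.** Comparing $F(z)$ with $F(x)$ through a quadratic lower bound is standard, as in [1] and [5]. We combine it with the normal equations, which the proofs in [1] do not use. An omitted coefficient can then be read off directly, with no bound on $\|z-x\|_\infty$.
- **The inequality $s_{k+m}\ge\theta_ms_k$.** This is the main simplification, since it replaces the whole chain (14)–(20) of [1]. Its proof is Gershgorin's eigenvector argument in block form, in the spirit of Feingold and Varga [6]. The idea of separating the $k$ largest coordinates comes from [1, 2].
- **Stronger conclusions.** The thresholds become smaller, and the second original threshold turns out never to be below the first (Section 4).

No result from the references is used in the proofs.

## 3. The proof

**Lemma 1.** *Let $z$ have support $S$ of size $m$, and let $0<s\le s_{k+m}$. Then*
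$$F(z)-F(x)\ \ge\ s\sum_{j\in\Omega\setminus S}x_j^2-\frac1s\sum_{j\in S\setminus\Omega}b_j^2+\lambda_0(m-k).\tag{1}$$
*In particular, if $S$ is optimal and $\Omega\not\subseteq S$, then*
$$s^2\xi^2\le c_m^2+(k-m)\lambda_0s.\tag{2}$$

*Proof.* The vector $\delta=z-x$ is supported in $\Omega\cup S$, so $\|\Phi\delta\|^2\ge s\|\delta\|^2$. Expanding the square in $F$ gives
$$F(z)-F(x)\ \ge\ \sum_{j\in\Omega\cup S}(s\delta_j^2-2b_j\delta_j)+\lambda_0(m-k).$$
Since $b$ vanishes on $\Omega$, the summand equals $sx_j^2$ on $\Omega\setminus S$ and is nonnegative on $\Omega\cap S$. On $S\setminus\Omega$ it is at least $-b_j^2/s$. This proves (1).

For (2), take $z$ to be a minimizer. The left side of (1) is then at most $0$, the first sum is at least $\xi^2$, and the second sum is at most $c_m^2$. ∎

**Proof of Theorem 1.** Suppose that an optimal set of size $m$ does not contain $\Omega$. This is automatic if $m<k$. If $s_{k+m}=0$, then $Q_m=+\infty$. Otherwise apply (2) with $s=s_{k+m}$. Since $c_m\le c_{k+m}$, the radicand of $Q_m$ is at least $s^2\xi^2$. In both cases $\xi\le Q_m$, and both parts follow. ∎

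**Lemma 2.** *If $s_k>0$, then $s_{k+m}\ge\theta_ms_k$ for every $m\ge0$.*

*Proof.* By the Rayleigh principle, $s_{k+m}$ is an eigenvalue of $\Phi_J^T\Phi_J$ for some set $J$ of size $\min(k+m,p)$. Let $(v_j)_{j\in J}$ be a corresponding eigenvector, and let $I\subseteq J$ index its $k$ entries of largest magnitude. Normalize so that $\|v_I\|=1$. Then $|v_j|\le1/\sqrt k$ for each of the at most $m$ indices $j\in J\setminus I$.

Take the rows of the eigenvalue equation indexed by $I$ and multiply by $(\Phi_I^T\Phi_I)^{-1}$:
$$v_I=s_{k+m}(\Phi_I^T\Phi_I)^{-1}v_I-\sum_{j\in J\setminus I}v_j\,\Phi_I^+\phi_j .$$
The inverse matrix has operator norm at most $1/s_k$. Taking norms therefore gives $1\le s_{k+m}/s_k+m\eta/\sqrt k$. ∎

**Proof of Theorem 2.** Let $m=|S|$. Since $0<\theta_m\le1$, Lemma 2 gives $0<a_m\le s_{k+m}$. The average $c_r^2/r$ is nonincreasing in $r$, so
$$c_m\le c_{k+m}\le\sqrt{\rho_m}\,c_k\le\rho_mc_k.\tag{3}$$
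If $\Omega\not\subseteq S$, then (2) with $s=a_m$ and (3) show that the radicand of $Q'_m$ is at least $a_m^2\xi^2$. Hence $\xi\le Q'_m$, contrary to the hypothesis. ∎

This completes the proofs. The remaining sections are complements.

## 4. What else the proof gives

**Smaller thresholds.** By (2), one may replace $Q_m$ or $Q'_m$ by
$$\frac{\sqrt{c_m^2+(k-m)\lambda_0s}}{s},$$
where $s$ is any positive lower bound for $s_{k+m}$. The additive term involving $c_1$ disappears. In Theorem 2, Lemma 2 also allows $s=s_k\theta_m$ in place of $s_k\theta_m^2$.

**No loss for orthonormal designs.** Huo and Ni remark that their criteria lose strength when $\Phi$ has orthonormal columns, and they regard this as the price of generality. Inequality (1) has no such loss. If the columns are orthonormal, $s=1$, $\xi>0$, and $z$ is the least squares fit on its support $S$, then $\delta_j=0$ on $\Omega\cap S$ and $\delta_j=b_j$ on $S\setminus\Omega$. So (1) is an equality.

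**Comparison of the two tests.**

**Proposition 3.** *If $s_k>0$ and $\theta_m>0$, then $Q_m\le Q'_m$.*

*Proof.* We may assume that the radicand of $Q_m$ is nonnegative. Put $s=s_{k+m}$ and $L=(k-m)\lambda_0$. By (3) and $0<a_m\le s$,
$$\frac{c_1}{s}\le\frac{\rho_mc_1}{a_m},\qquad
\frac1s\Big(\frac{c_{k+m}^2}{s}+L\Big)\le\frac1{a_m}\Big(\frac{\rho_m^2c_k^2}{a_m}+L\Big).$$
The second inequality compares two products of nonnegative factors, factor by factor. Take its square root and add the first inequality. ∎

Thus, over the same range of sizes $m$ with $\theta_m>0$, the second test never certifies a set that the first misses. Its advantage is that its matrix constants involve only sets of at most $k+1$ columns.

## 5. The tacit hypotheses of Theorem 2 are needed

Both examples below have $n>p$ and linearly independent columns of unit length.

**The sign of $\theta_{|S|}$.** If $\theta_{|S|}=0$, the threshold is infinite and there is nothing to prove. If $\theta_{|S|}<0$, the conclusion can fail.

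For small $t>0$ put $\alpha=\sqrt{(1-t^2)/2}$. In $\mathbb R^4$ take
$$\phi_1=e_1,\quad\phi_2=e_2,\quad\phi_3=(\alpha,\alpha,t,0)^T,\quad y=e_1+e_2,\quad\lambda_0=3t^2,\quad\Omega=\{1,2\}.$$
Then $\xi=1$ and $b=0$. The least value of $F$ on the support $\{3\}$ is $2t^2+\lambda_0=5t^2$. Supports of size at least two give $F\ge6t^2$, and the remaining supports give $F\ge1$. For small $t$ the unique optimal set is therefore $\{3\}$, and we may take $M=1$.

We have $s_2=1-\alpha\ge1-1/\sqrt2$. Also, as $t\to0$,
$$\Phi_{\{2,3\}}^+\phi_1=\frac{(-\alpha^2,\ \alpha)^T}{1-\alpha^2}\longrightarrow(-1,\sqrt2)^T.$$
So for small $t$ we have $\eta\ge3/2$ and $\theta_1\le1-3/(2\sqrt2)<0$. Hence $a_1$ is bounded away from zero, and $Q'_1=\sqrt{3t^2/a_1}\to0$. Thus $\xi>Q'_1$ for small $t$, although $\Omega\not\subseteq\{3\}$.

**The empty optimal set.** In $\mathbb R^3$ take $\Phi=(e_1\ e_2)$, $y=e_1$, $\lambda_0=2$, $\Omega=\{1\}$ and $M=1$. Then $\theta_1=1$, $b=0$ and $Q'_1=0<1=\xi$. But $F(0)=1$, while $F(z)\ge2$ for $z\ne0$. The only optimal set is empty.

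When $\theta_1>0$, this second failure occurs only for $k=1$. Indeed, for $k\ge2$ the hypothesis $\xi>Q'_1$ gives
$$\xi^2>(k-1)\lambda_0/a_1\ge\lambda_0/s_k,$$
whereas an empty optimal set would give $\xi^2\le\lambda_0/s_k$ by (2). For every $k$, one can instead include $m=0$ in the maximum in Theorem 2. The proof in Section 3 then covers $S=\emptyset$ without change.
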